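\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{void}[prop]{}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\hat{\mathcal{C}}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Cone}{Cone}

\title[Directional asymptotic cones]{Directional asymptotic cones by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\k{e}dra and Libman attached to every group with a bi-invariant metric its
directional asymptotic cone. They proved that this cone is a complete
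contractible metric group, that it is separable if the group is countable, and
that it maps to every ultrafilter cone by a Lipschitz homomorphism. We give a
short proof, based on a presentation of the cone whose relations are the limits
of rescaled relations of the group. The metric and topological properties are
read off from the presentation. The map to the ultrafilter cone needs one more
step, a Gaussian elimination.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical context}
Asymptotic cones originate in Gromov's work on polynomial growth \cite{Gromov},
and their definition by ultrafilters is due to van den Dries and Wilkie
\cite{DW}. Calegari and Zhuang \cite{CZ} noticed that the cones of a group with
a bi-invariant metric are again groups. These can behave unexpectedly: the cone
of a non-abelian free group with its bi-invariant word metric has torsion
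\cite{KLN}. K\k{e}dra and Libman \cite{KL} introduced a tamer version which
involves no ultrafilter. The purpose of this note is to give a short,
self-contained proof of their main results.

\subsection{Asymptotic cones}
Throughout, $G$ is a group with a conjugation-invariant norm $\|\ \|_G$. Let
$\omega$ be a non-principal ultrafilter on $\mathbb N$ and let $\bs=(s_n)$ be a
\emph{scaling sequence}, meaning that $0<s_n\to\infty$. The sequences $(g_n)$
in $G$ with $\|g_n\|_G/s_n$ bounded form a group with the pseudonorm
$\lim_\omega\|g_n\|_G/s_n$. Dividing by the elements of pseudonorm zero gives
$\Cone_\omega(G,\bs)$. The class of $(g_n)$ is written $\{g_n\}$.

\subsection{Directional asymptotic cones}
Let $T\subseteq(0,\infty)$ be unbounded; such a set is called a \emph{scaling
set}. The directional cone $\tC(G,T)$ is a group with a conjugation-invariant
norm, whose elements are classes $[\gamma]$ of certain functions
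$\gamma\colon T\to G$; see Definition \ref{D:cone}. For $T=(0,\infty)$ it is
denoted by $\tC(G)$.

Two more terms from \cite{KL} are needed. The group $G$ is \emph{independent of
scaling} if the restriction $\tC(G,T')\to\tC(G,T)$ is an isometry for all
scaling sets $T\subseteq T'$. A scaling set $T$ is \emph{ample} if each
$\lambda>0$ is the limit of $\sigma(t)/t$, as $t\to\infty$ in $T$, for some
$\sigma\colon T\to T$. For instance, $(0,\infty)$ is ample.

\subsection{Relation to the ultrafilter cone}
The first result is \cite[Theorem 1.1]{KL}, in the precise form given in
Proposition 9.2 and Theorem 9.3 there.

\begin{theorem}[K\k{e}dra--Libman]\label{T:rho}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every scaling set $T$, every scaling sequence $\bs$ in $T$ and every
non-principal ultrafilter $\omega$, the formula
$[\gamma]\mapsto\{\gamma(s_n)\}$ defines a $1$-Lipschitz homomorphism
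\[
\rho_{\omega,\bs}\colon\tC(G,T)\to\Cone_\omega(G,\bs),
\]
natural with respect to Lipschitz homomorphisms.
\item The maps $\rho_{\omega,\bs}\colon\tC(G)\to\Cone_\omega(G,\bs)$ are
injective for all $\omega$ and $\bs$ if and only if $G$ is independent of
scaling.
\end{enumerate}
\end{theorem}

\subsection{Metric and topological properties}
The second result collects Theorems 1.4 and 1.5 of \cite{KL}, with
contractibility for all ample sets as in their Theorem 6.10.

\begin{theorem}[K\k{e}dra--Libman]\label{T:metric}
Let $T$ be a scaling set.
\begin{enumerate}[label=(\alph*)]
\item $\tC(G,T)$ is a complete length space.
\item If $G$ is countable, then $\tC(G,T)$ is separable, and so a Polish group.
\item If $T$ is ample, then $\tC(G,T)$ has endomorphisms $h_\lambda$,
$\lambda\geq0$, such that $(\lambda,y)\mapsto h_\lambda(y)$ is continuous and
\[
h_1=\operatorname{id},\qquad h_\lambda h_\mu=h_{\lambda\mu},\qquad
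\|h_\lambda(y)\|=\lambda\|y\|.
\]
Hence $\tC(G,T)$, and in particular $\tC(G)$, is contractible through Lipschitz
homomorphisms.
\end{enumerate}
\end{theorem}

Here is the idea. Write $G=F/N$, where $F$ is the free group on the set $G$.
Allowing real exponents in $F$ and completing gives a group $L$ with dilations
$\psi_\lambda$. We show directly from the definition that
\[
\tC(G,T)\cong L/K_T,\qquad
K_T=\{x\in L: d(x,\psi_{1/t}N)\to0\text{ as }t\to\infty\text{ in }T\}.
\]
The subgroup $K_T$ is closed, and for ample $T$ it is preserved by the
dilations. This gives Theorem \ref{T:metric}. Theorem \ref{T:rho} follows from
the fact that the distance in $L$ from $w\in F$ to $N$ is the norm of the image
of $w$ in $G$.

Both proofs are complete by the end of Section \ref{S:rho}. In Section
\ref{S:more} we deduce the results of \cite{KL} on products and extensions, and
we exhibit a group which is not independent of scaling; whether one exists was
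left open in \cite{KL}. The computations made there for nilpotent and free
groups are not treated here.

\subsection{Relation to earlier work}
The closest work, and the only earlier proof we know, is \cite{KL}. From it we
take the group $L$, its dilations, and the idea of viewing the cone as a
quotient of $L$. The routine steps of lifting Cauchy sequences, multiplying
paths and passing to subsequences also appear there. Contraction by dilations
goes back to the real cone of \cite{CZ}.

The proof in \cite{KL} begins by extending the cancellation norm of
\cite{BGKM,Nie} to words with real exponents (Section 3 and Appendix B). This
theory is used to build geodesics and to recognise the trivial elements of the
cone by their growth in $G$. The group of directions is shown to be complete by
a diagonal argument (Proposition 4.6), and the dilations are pushed down to the
cone by approximation and growth estimates (Lemmas 6.7--6.9).

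Describing the kernel inside $L$ makes these steps unnecessary: our proof of
Theorem \ref{T:metric} uses no combinatorics of words and no growth estimates.
For Theorem \ref{T:rho} we need a single inequality, Lemma \ref{L:round}, which
in \cite{KL} comes from the cancellation theory through Proposition 3.21. We
prove it directly by solving a linear system in integers. The blocks of a
trivial word which give this system are a rudimentary form of the evaluation
trees in Slutsky's work on Graev metrics \cite{Slutsky}, and the existence of
the integer solution is an instance of the classical integrality of network
flows, cf.\ \cite{HK}. No result of these papers is assumed below.

\section{The group $F_\RR(G)$}

\begin{void}[Norms]
All pseudonorms are conjugation-invariant. Thus $d(x,y)=\|x^{-1}y\|$ is
bi-invariant, and changing one factor at a time gives
\begin{equation}\label{E:prod}
d(x_1\cdots x_k,\,y_1\cdots y_k)\leq\sum_i d(x_i,y_i).
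\end{equation}
The quotient by a normal subgroup $K$ is given the pseudonorm
$\|xK\|=\inf_{z\in K}\|xz\|$, which is a norm if $K$ is closed.
\end{void}

\begin{void}[Real exponents]
Let $F_\RR=F_\RR(G)$ be the free product of copies of $\RR$, one for each
$g\in G$. The element $r$ of the factor indexed by $g$ is written
$\overline g(r)$ and called a \textbf{letter} with \textbf{exponent} $r$. The
letters with integer exponents generate the free group $F$ on the set $G$.
Define
\[
\pi\colon F\to G,\qquad \pi(\overline g(n))=g^n,\qquad N=\ker\pi.
\]
An \textbf{expression} of $x\in F_\RR$ is an equality
\begin{equation}\label{E:expr}
x=\prod_{j=1}^k v_j\,\overline{g_j}(r_j)\,v_j^{-1},\qquad v_j\in F_\RR,
\end{equation}
and its \textbf{cost} is $\sum_j|r_j|\,\|g_j\|_G$. The infimum $\|x\|$ of the
costs of all expressions of $x$ is a pseudonorm on $F_\RR$. Let $L$ be the
normed group obtained by identifying points at distance zero and completing.
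Elements and subsets of $F_\RR$ keep their names when mapped to $L$.
\end{void}

\begin{void}[Dilations]
For $\lambda\geq0$ let $\psi_\lambda$ be the endomorphism
$\overline g(r)\mapsto\overline g(\lambda r)$ of $F_\RR$. It multiplies costs by
$\lambda$, and $\psi_\lambda\psi_\mu=\psi_{\lambda\mu}$. As $\psi_\lambda$ has
the inverse $\psi_{1/\lambda}$ when $\lambda>0$, we get
$\|\psi_\lambda x\|=\lambda\|x\|$. So the dilations extend to $L$ with the same
properties. For $t>0$ put
\[
F_t=\psi_{1/t}(F),\qquad N_t=\psi_{1/t}(N).
\]
\end{void}

\begin{lemma}\label{L:basic}
For every $x\in L$ the path $\lambda\mapsto\psi_\lambda x$ is continuous, and
$d(x,F_t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
If $x=\overline{g_1}(r_1)\cdots\overline{g_k}(r_k)$, then \eqref{E:prod} gives
\[
d(\psi_\lambda x,\psi_\mu x)\leq|\lambda-\mu|\sum_i|r_i|\,\|g_i\|_G,
\qquad
d(x,F_t)\leq\frac1t\sum_i\|g_i\|_G,
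\]
the latter by replacing $r_i$ with $\lfloor tr_i\rfloor/t$. Both claims pass to
the completion, because replacing $x$ with $x'$ moves $\psi_\lambda x$ by
$\lambda\,d(x,x')$ and changes $d(x,F_t)$ by at most $d(x,x')$.
\end{proof}

\section{The directional asymptotic cone}

\noindent\textbf{Running assumption:} $T$ is a scaling set, and limits in $t$
are taken as $t\to\infty$ in $T$.

\begin{defn}[{\cite[Definitions 4.3, 4.4 and 5.2]{KL}}]\label{D:cone}
A \textbf{direction} is a function $w\colon T\to F$ for which
$\psi_{1/t}w(t)$ is Cauchy in $F_\RR$, that is, has a limit $\Psi(w)\in L$.
Directions form a group under pointwise multiplication, and $\Psi$ is a
homomorphism. Let $\cC(G,T)$ be the group of all functions
$\pi\circ w\colon T\to G$, where $w$ is a direction, with the pseudonorm
\[
\|\gamma\|=\inf\{\|\Psi(w)\| : w\text{ is a direction and }\pi\circ w=\gamma\}.
\]
The \textbf{directional asymptotic cone} $\tC(G,T)$ is the quotient of
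$\cC(G,T)$ by the elements of pseudonorm zero.
\end{defn}

\begin{prop}[Presentation]\label{P:pres}
The set
\[
K_T=\{x\in L: d(x,N_t)\to0\}
\]
is a closed normal subgroup of $L$, and $[\pi\circ w]\mapsto\Psi(w)K_T$ is an
isometric isomorphism $\tC(G,T)\to L/K_T$.
\end{prop}

\begin{proof}
Let $H$ be $F$ or $N$. A point $x\in L$ is the limit of an $H$-valued direction
if and only if $d(x,\psi_{1/t}H)\to0$; for ``if'', choose $w(t)\in H$ realising
this distance up to $1/t$. Taking $H=F$, we see from Lemma \ref{L:basic} that
$\Psi$ is onto. Taking $H=N$, we see that $K_T$ is the image of the normal
subgroup of $N$-valued directions. Hence $K_T$ is a normal subgroup. It is
closed because all the functions $d(\,\cdot\,,N_t)$ are $1$-Lipschitz.

The directions $w'$ with $\pi\circ w'=\pi\circ w$ are the products of $w$ with
the $N$-valued directions, so their limits form exactly the coset $\Psi(w)K_T$.
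Therefore $\pi\circ w\mapsto\Psi(w)K_T$ is a well defined epimorphism
$\cC(G,T)\to L/K_T$ which preserves pseudonorms. Its target is normed, so its
kernel is the set of elements of pseudonorm zero.
\end{proof}

\begin{void}[Naturality]\label{V:nat}
Restricting a direction does not change its limit. So for $T\subseteq T'$ the
restriction $[\gamma]\mapsto[\gamma|_T]$ is the projection
$L/K_{T'}\to L/K_T$.

Let $f\colon G\to G'$ be any function between normed groups with
$\|f(g)\|_{G'}\leq C\|g\|_G$. The homomorphism
$f_*\colon\overline g(r)\mapsto\overline{f(g)}(r)$ preserves exponents,
commutes with dilations, and multiplies costs by at most $C$. Thus it sends
directions to directions, and $\|\Psi(f_*\circ w)\|\leq C\|\Psi(w)\|$. If $f$
is a homomorphism, then $\pi f_*=f\pi$ on $F$, and so
$\tC(f)\colon[\gamma]\mapsto[f\circ\gamma]$ is a well defined $C$-Lipschitz
homomorphism. This makes $\tC(-,T)$ a functor.
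\end{void}

\section{Metric and topological properties}

\begin{proof}[Proof of Theorem \ref{T:metric}]
We identify $\tC(G,T)$ with $L/K_T$.

(a) A Cauchy sequence in $L/K_T$ has a subsequence $(y_n)$ with
$d(y_n,y_{n+1})<2^{-n}$. Lift its terms one after another to $x_n\in L$ with
$d(x_n,x_{n+1})<2^{-n}$. Then $(x_n)$ converges, and hence so does the given
sequence.

Next let $y\in L/K_T$ and $c>\|y\|$. By invariance it suffices to join $1$ to
$y$ by a path of length at most $c$. Lift $y$ to $x\in L$ with $\|x\|<c$. Taking
successive quotients of a sequence in $F_\RR$ which converges fast enough to
$x$, write $x=\lim_n x_1\cdots x_n$ with $x_i\in F_\RR$ and $\sum\|x_i\|<c$.
Choose expressions \eqref{E:expr} of the $x_i$ whose costs $c_i$ satisfy
$\sum c_i<c$. Replacing each $r_j$ with $\lambda r_j$, and leaving the $v_j$
fixed, gives a path $p_i(\lambda)$, $0\leq\lambda\leq1$, from $1$ to $x_i$. By
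\eqref{E:prod} it is $c_i$-Lipschitz. Hence the product
$p_1(\lambda)p_2(\lambda)\cdots$ converges and, by \eqref{E:prod} again, is a
$c$-Lipschitz path from $1$ to $x$. Project it to $L/K_T$.

(b) If $G$ is countable, so is $F_1\cup F_2\cup\cdots$, and this set is dense in
$L$ by Lemma \ref{L:basic}.

(c) Let $x\in K_T$ and $\lambda>0$. Choose $\sigma\colon T\to T$ with
$\lambda_t:=\sigma(t)/t\to\lambda$. Then $\sigma(t)\to\infty$ and
$\psi_{\lambda_t}(N_{\sigma(t)})=N_t$, so
\[
d(\psi_\lambda x,N_t)\leq
d(\psi_\lambda x,\psi_{\lambda_t}x)+\lambda_t\,d(x,N_{\sigma(t)})
\longrightarrow0.
\]
Thus $\psi_\lambda K_T\subseteq K_T$, and equality follows by using
$1/\lambda$. As $\psi_0$ is trivial, every $\psi_\lambda$ with $\lambda\geq0$
induces an endomorphism $h_\lambda$ of $L/K_T$, and the three identities are
inherited from $L$. Joint continuity follows from Lemma \ref{L:basic} and
\[
d(h_\lambda y,h_\mu y')\leq d(h_\lambda y,h_\mu y)+\mu\,d(y,y').\qedhere
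\]
\end{proof}

\section{Relation to the ultrafilter cone}\label{S:rho}

The point of the next lemma is that real exponents do not make an element of
$F$ cheaper.

\begin{lemma}\label{L:round}
For every $w\in F$ we have $\|\pi(w)\|_G\leq\|w\|$.
\end{lemma}

\begin{proof}
Take an expression \eqref{E:expr} of $w$. It suffices to find another one, of no
greater cost, with all $r_j\in\ZZ$ and all $v_j\in F$, for we can then apply
$\pi$ to each factor.

Spell $w^{-1}$ as a word with integer exponents, each $v_j$ as any word, and
$v_j^{-1}$ as the formal inverse of that word. Then
\[
W=w^{-1}\prod_j v_j\,\overline{g_j}(r_j)\,v_j^{-1}
\]
is a word representing $1$. By the normal form theorem for free products, $W$
can be reduced to the empty word by merging adjacent letters from the same free
factor and deleting letters with exponent $0$. Fix such a reduction. Each
deleted letter was formed from a set of letters of $W$, which we call a
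\emph{block}. The blocks partition the letters of $W$, and each block lies in
one free factor and has exponent sum $0$. If the exponents are changed so that
all block sums remain $0$, the same moves still reduce $W$ to the empty word.

Keep the exponents in $w^{-1}$ fixed. Regard the $r_j$, and the exponent $u$ of
each letter of each $v_j$, as unknowns. Setting the block sums equal to $0$
gives a linear system, every solution of which yields an expression of $w$.
It has the following properties.
\begin{itemize}
\item The constant terms are integers.
\item Each $r_j$ occurs once, as $+r_j$. Each $u$ occurs twice, as $+u$ and $-u$.
\item The unknowns in any one equation belong to the same free factor.
\end{itemize}
Eliminate the unknowns $u$ one at a time. If $+u$ and $-u$ occur in the same
equation, cancel them and record the formula $u=0$. Otherwise, record one of the
two equations as a formula for $u$, and replace the two equations with their
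sum. The three properties persist for the remaining unknowns, and every recorded
formula has integer coefficients.

At the end each equation has the form
\[
\sum_{j\in J}r_j=n_J\in\ZZ,
\]
where the sets $J$ are disjoint and cover all indices, and $g_j$ is the same for
all $j\in J$. The original values of the $r_j$ satisfy these equations, so
$|n_J|\leq\sum_{j\in J}|r_j|$; in particular $n_J=0$ if $J$ is empty. In each
non-empty $J$, change one $r_j$ to $n_J$ and the others to $0$. This does not
increase the cost. The recorded formulas, used in reverse order, extend these
values to an integer solution of the original system.
\end{proof}

\begin{cor}\label{C:growth}
Every $\gamma\in\cC(G,T)$ satisfies
$\limsup\|\gamma(t)\|_G/t\leq\|\gamma\|$. Moreover, $[\gamma]=1$ if and only if
$\|\gamma(t)\|_G/t\to0$.
\end{cor}

\begin{proof}
For $v\in F$ we have $d(v,N)=\|\pi(v)\|_G$. Indeed, every element of $vN$ has
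pseudonorm at least $\|\pi(v)\|_G$ by Lemma \ref{L:round}, and the letter
$\overline{\pi(v)}(1)\in vN$ has this cost. Hence, if $w$ is any direction with
$\pi\circ w=\gamma$,
\[
\tfrac1t\|\gamma(t)\|_G=d(\psi_{1/t}w(t),N_t)=d(\Psi(w),N_t)+o(1).
\]
Since $1\in N_t$, the upper limit is at most $\|\Psi(w)\|$, which gives the
first claim. The limit is $0$ if and only if $\Psi(w)\in K_T$, which gives the
second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rho}]
(a) By Corollary \ref{C:growth}, $\gamma\mapsto\{\gamma(s_n)\}$ is a
homomorphism $\cC(G,T)\to\Cone_\omega(G,\bs)$ which does not increase
pseudonorms. It therefore descends to a $1$-Lipschitz homomorphism on
$\tC(G,T)$. It is natural because a Lipschitz homomorphism acts on both cones
by composition.

(b) Let $[\gamma]\in\tC(G)$. The condition
\begin{equation}\label{E:liminf}
\liminf_{t\to\infty}\|\gamma(t)\|_G/t=0
\end{equation}
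holds if and only if some $\rho_{\omega,\bs}$ kills $[\gamma]$. By Corollary
\ref{C:growth}, it also holds if and only if the restriction to some scaling set
kills $[\gamma]$. So all the $\rho_{\omega,\bs}$ are injective exactly when all
the projections $L/K_{(0,\infty)}\to L/K_T$ are injective. This says that all the
subgroups $K_T$ coincide, which by \ref{V:nat} is independence of scaling.
\end{proof}

\section{Algebraic properties and an example}\label{S:more}

The other two theorems of the introduction of \cite{KL}, Theorems 1.7 and 1.8,
now follow quickly.

\begin{theorem}[K\k{e}dra--Libman]
Let $G$ and $H$ have conjugation-invariant norms.
\begin{enumerate}[label=(\alph*)]
\item If products carry the sum of the norms, then the projections induce an
isometric isomorphism $\tC(G\times H,T)\to\tC(G,T)\times\tC(H,T)$.
\item Let $f\colon G\to H$ be a Lipschitz epimorphism with bounded kernel and
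with a set-theoretic section $e$ such that $\|e(h)\|_G\leq C\|h\|_H$. Then
$\tC(f)$ is an isomorphism with a $C$-Lipschitz inverse.
\item If $f\colon G\to H$ is an epimorphism with bounded kernel and $H$ has the
quotient norm, then $\tC(f)$ is an isometry.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The cost of an expression over $G\times H$ is the sum of the costs of its
two projections, so the map is $1$-Lipschitz. Its inverse
$([\alpha],[\beta])\mapsto[(\alpha,1)]\,[(1,\beta)]$ is well defined and
$1$-Lipschitz by \ref{V:nat}, applied to the two inclusions.

(b) If the kernel is bounded by $B$, then $\|g\|_G\leq C\|f(g)\|_H+B$, so
$\tC(f)$ is injective by Corollary \ref{C:growth}. For any direction $w$ of $H$,
the class $[\pi\circ e_*\circ w]$ is a preimage of $[\pi\circ w]$, and by
\ref{V:nat} its norm is at most $C\|\Psi(w)\|$.

(c) The map $f$ is $1$-Lipschitz, and (b) applies with every $C>1$.
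\end{proof}

\begin{example}[Dependence on scaling]
Choose skew-Hermitian $2\times2$ matrices $X,Y$ of operator norm at most $1$
such that $e^X$ and $e^Y$ do not commute. Let $G$ be free on $a,b$, put
$m_k=4^{k^2}$, and define $\varphi_k\colon G\to U(2)$ by $a\mapsto e^{X/m_k}$
and $b\mapsto e^{Y/m_k}$. For $g\neq1$ set
\[
\|g\|_G=1+\sup_{k\geq1} m_k\|\varphi_k(g)-I\|_{\rm op}.
\]
The supremum is subadditive and is at most $1$ on $a$ and $b$. So it is finite,
and we obtain a conjugation-invariant norm.

The function $\gamma(t)=[a^{\lfloor t\rfloor},b^{\lfloor t\rfloor}]$ comes from
a direction with limit $[\overline a(1),\overline b(1)]$. Its class in $\tC(G)$
is non-trivial by Corollary \ref{C:growth}, because
\[
\|\gamma(m_k)\|_G/m_k\geq\|[e^X,e^Y]-I\|_{\rm op}>0.
\]
On the other hand, unitary matrices satisfy
\[
\|[A,B]-I\|_{\rm op}=\|AB-BA\|_{\rm op}
\leq2\min\{1,\ \|A-I\|_{\rm op}\|B-I\|_{\rm op}\}.
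\]
For the integers $n_k=\sqrt{m_km_{k+1}}$ this gives
\[
\|\gamma(n_k)\|_G\leq1+2\sup_j\min\{m_j,\,n_k^2/m_j\}\leq1+2m_k=o(n_k).
\]
Thus \eqref{E:liminf} holds for a non-trivial element, and $G$ is not
independent of scaling. This example does not settle the question for word
norms.
\end{example}

\end{document}
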